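\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Tr{{\rm Tr}\,}
\def\Var{{\rm Var}}
\def\ep{\varepsilon}
\newcommand{\St}[2]{\par\vskip4mm{\bf #1} {\sl #2}\par\vskip3mm}

\begin{document}

\title[Strict sub-Gaussianity and the CLT]{STRICT SUB-GAUSSIANITY AND THE\\ CENTRAL LIMIT THEOREM IN HIGH DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how normal approximation in R\'enyi divergence depends on the dimension $d$. Normalized sums of $n$ strictly sub-Gaussian vectors are shown to obey the same bounds as sums of vectors with independent coordinates, without log-concavity or a Poincar\'e inequality. For all $d$ and $n$, the squared Kantorovich distance to the normal law is $O(d/n)$, and the relative entropy after Gaussian smoothing is $O(d/n^2)$. Under smoothness conditions of Cram\'er type, the rate $d/n^2$ holds for all finite R\'enyi orders once $n \geq Cd$. In the same range we give two-sided bounds for the infinite order and characterize the rate $d/n$. All these rates are optimal.
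\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X$ be an isotropic random vector in $\R^d$, that is, one with mean zero and covariance matrix $I_d$. For independent copies $X_k$ of $X$, put
$$
Z_n = \frac{X_1 + \dots + X_n}{\sqrt n}.
$$
Throughout, $Z$ and $Z'$ are standard normal vectors, independent of each other and of everything else, with distribution $\gamma$ and density $\varphi$. If $Z_n$ has density $p_n$, write $q_n = p_n/\varphi$. The R\'enyi divergences from the normal law are
$$
D_\alpha(p_n||\varphi) = \frac{\alpha}{\alpha-1}\,\log \|q_n\|_{L^\alpha(\gamma)}, \qquad
D_\infty(p_n||\varphi) = \log \|q_n\|_\infty .
$$
They increase with $\alpha>1$ and dominate the relative entropy $D = D_1$. A bound $D_\infty \leq \delta$ means that $\P\{Z_n \in B\} \leq e^\delta\gamma(B)$ for all Borel sets $B$, however small.

Define
$$
L(t) = \E\,e^{\langle t,X\rangle}, \qquad K(t) = \log L(t), \qquad A(t) = \tfrac12\,|t|^2 - K(t).
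$$
We call $X$ $\sigma$-sub-Gaussian if $K(t) \leq \sigma^2|t|^2/2$ on $\R^d$, and strictly sub-Gaussian if one may take $\sigma = 1$, that is, if $A \geq 0$.

For a fixed distribution, the convergence problem is solved. Bobkov, Chistyakov and G\"otze \cite{BCG1} proved that, for $1<\alpha<\infty$, $D_\alpha(p_n||\varphi) \to 0$ if and only if this quantity is finite for some $n$ and $K(t) < \frac{\alpha}{\alpha-1}\,|t|^2/2$ for all $t \neq 0$. Strict sub-Gaussianity is thus necessary for convergence in all orders. Bobkov and G\"otze (\cite{BG1} for $d=1$, \cite{BG2} in general) showed that, for a strictly sub-Gaussian $X$ with $D_\infty(p_m||\varphi)<\infty$ for some $m$,
\[
D_\infty(p_n||\varphi) \to 0 \ \Longleftrightarrow \ \lim_{A(t) \to 0} A''(t) = 0. \tag{1.1}
\]
Lattice analogues in dimension one are due to Fu and Li \cite{FL}.

These theorems do not say how large $n$ has to be in terms of $d$. The proof of (1.1) uses a local limit theorem \cite{BG3} whose constant is exponential in $d$. Katsevich \cite{Ka} obtained relative errors for $p_n$ in a central region; they are small when $d^2 = o(n)$ for the saddlepoint approximation, and when $d^3 = o(n)$ for the normal one. Even for much weaker distances, the worst-case error under moment conditions is of order $d/\sqrt n$. See \cite{Zha}, \cite{Bo} for the quadratic Kantorovich distance $W_2$, and \cite{Zhi} for convex sets. Bounds of order $d/n$ for $W_2^2$ and for $D$ are known under a Poincar\'e inequality \cite{CFP} and under log-concavity \cite{Ma}, respectively.

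We show that strict sub-Gaussianity, which is a condition on one dimensional marginals only, already forces the behaviour of a product measure. The first result needs no other hypothesis. In particular, $X$ may be discrete.

\St{Theorem 1.1.}{Let $X$ be isotropic and strictly sub-Gaussian. For all $d$, $n$ and $\ep>0$,
\[
W_2(Z_n,Z) \leq 4\sqrt{\frac dn}, \qquad
D\big(Z_n + \ep Z\,||\,\sqrt{1+\ep^2}\,Z\big) \leq \frac{16\,d}{\ep^4 n^2}. \tag{1.2}
\]}

Thus, if $X$ has a Gaussian component of fixed size, the central limit theorem holds in relative entropy and in total variation whenever $d = o(n^2)$.

To treat the densities $p_n$ themselves, one needs a quantitative form of smoothness. Denote by $X(h)$ a random vector with the shifted distribution (the Esscher transform) $L(h)^{-1}e^{\langle h,x\rangle}\,\P\{X \in dx\}$, and by $f_h$ its characteristic function. We use Cram\'er's condition in the form
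\[
|f_h(t)| \leq \exp\big\{-\eta\,\min(|t|^2,1)\big\}, \quad t \in \R^d, \tag{1.3}
\]
where $\eta>0$. Let $\kappa_3$ be the Hilbert-Schmidt norm of the tensor $\E X^{\otimes 3}$. The next theorem applies to all $\sigma$ below the threshold found in \cite{BCG1}.

\St{Theorem 1.2.}{Let $1<\alpha<\infty$, and let $X$ be isotropic and $\sigma$-sub-Gaussian with $\sigma^2 < \frac{\alpha}{\alpha-1}$. Assume that $(1.3)$ holds for $h=0$, and that $D_\alpha(p_m||\varphi) \leq D_0$ for some $m$. Then, for $n \geq C(d+m+D_0)$,
\[
c\,\min\Big(\frac{\kappa_3^2}{n},1\Big) \leq D_\alpha(p_n||\varphi) \leq
C\Big(\frac{\kappa_3^2}{n} + \frac{d^2}{n^2}\Big) \leq C'\,\frac{d\log(2d)}{n}. \tag{1.4}
\]
If $X$ is strictly sub-Gaussian, then, for the same $n$,
\[
D_\alpha(p_n||\varphi) \leq C\,\frac{d}{n^2}. \tag{1.5}
\]
The positive constants depend on $\alpha$, $\sigma$ and $\eta$ only.}

Note that $m$ and $D_0$ affect only the admissible range of $n$. In typical examples, $m=1$ and $D_0 = O(d)$.

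The infinite order is governed by the Laplacian $\Delta A = \Tr A''$. Put
$$
\omega(u) = \sup_{h \in \R^d}\, \big[\Delta A(h) - uA(h)\big], \quad u>0.
$$
If $A \geq 0$, this function is non-increasing, and $0 \leq \omega \leq d$.

\St{Theorem 1.3.}{Let $X$ be isotropic and strictly sub-Gaussian. Assume that $(1.3)$ holds whenever $A(h) \leq 1$, and that $D_\infty(p_m||\varphi) \leq D_0$ for some $m$. Then, for $n \geq C(d+m+D_0)$,
\[
c\,\omega(Cn) - C\,\frac dn \ \leq \ D_\infty(p_n||\varphi) \ \leq \ C\,\omega(cn) + C\,\frac dn, \tag{1.6}
\]
where $c,C>0$ depend on $\eta$ only.}

For a fixed distribution, the hypothesis (1.3) follows from $D_0<\infty$, and (1.6) gives back (1.1). In growing dimension we obtain the following characterizations.

\St{Corollary 1.4.}{Let $X$ be as in Theorem $1.3$.

$a)$ Suppose that $d$ and the law of $X$ vary with $n$, with $\eta$ fixed and $d+m+D_0 = o(n)$. Then $D_\infty(p_{[\lambda n]}||\varphi) \to 0$ for every $\lambda>0$, if and only if $\omega(\lambda n) \to 0$ for every $\lambda>0$.

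$b)$ Suppose that $m + D_0 \leq bd$. The bound $D_\infty(p_n||\varphi) \leq C_1 d/n$ holds for all $n \geq C_1 d$, if and only if
\[
\Delta A \leq C_2\,\big(\sqrt{dA} + dA\big) \quad {\sl on} \ \R^d. \tag{1.7}
\]
Each of the constants $C_1, C_2$ may be chosen in terms of the other one, $b$ and $\eta$.}

The rates in (1.2), (1.5) and Corollary 1.4 $b)$ are attained by product measures. In contrast with (1.2), the bound (1.5) does not extend to all dimensions: if $n\log n \ll d \ll n^2$, it may happen that $D(p_n||\varphi) \to 0$, while $D_\alpha(p_n||\varphi) \to \infty$ for every $\alpha>1$. So, for smooth strictly sub-Gaussian laws, the critical dimension is $n^2$ for $\alpha=1$, and it lies between $n$ and $n\log n$ for $1<\alpha<\infty$. For $\alpha=\infty$, subject to (1.7), it is $n$. We do not close the logarithmic gap in the middle case, and do not claim that the logarithm in (1.4) is needed.

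The proofs rest on the fact that the inequality $K(t) \leq |t|^2/2$ is tight to second order at the origin. This forces $|X|^2$ to concentrate and the higher cumulants to be small. Both properties pass to $X(h)$, with a loss controlled by $A(h)$ and $\Delta A(h)$ (Sections 2-3). As in \cite{BG2}, the Esscher transform reduces the estimation of $q_n$ to that of a Fourier integral, which we bound by the logarithmic Sobolev inequality (Sections 5-6). The lower bound in (1.6) is deduced from an upper bound in the complex domain.

Several ingredients come from earlier work. Concentration inequalities were applied to saddlepoint integrals in \cite{Ka}. Expansions of the $\chi^2$-distance in Hermite moments are used in \cite{BCG1}, and the moments of $|X|^2$ and $\langle X_1,X_2\rangle$ are basic tools in \cite{BCG2}. The replacement scheme of Section 4 is due to Zhai \cite{Zha}.

\vskip2mm
{\sl Contents}

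1. Introduction

2. Quadratic forms under shifted distributions

3. A weighted inequality for the Mehler kernel

4. Proof of Theorem 1.1

5. Powers of the Laplace transform near the origin

6. Fourier integrals. A local limit theorem

7. Proof of Theorem 1.2

8. Proof of Theorem 1.3 and Corollary 1.4

9. Examples. Optimality of the bounds

\section{{\bf Quadratic Forms under Shifted Distributions}}

\noindent
We extend $\langle z,w\rangle$ to $\C^d$ bilinearly and write $z^2 = \langle z,z\rangle$, while $|z|$ is the Hermitian norm. The symbol $\|\cdot\|$ stands for the Hilbert-Schmidt norm of a tensor. The constants $c,C>0$ may change from line to line, but never depend on $d$ or $n$. With a sub-Gaussian vector $Y$ we associate the entire function
$$
\Psi_Y(z) = \E\,e^{\langle z,Y\rangle - z^2/2}, \quad z \in \C^d.
$$
For an isotropic $X$, put $\Psi = \Psi_X$ and
$$
\kappa_k = \|\Psi^{(k)}(0)\|, \qquad \Theta(X) = d + \Var(|X|^2) + \kappa_3^2.
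$$
This agrees with the earlier definition of $\kappa_3$, and $\kappa_1=\kappa_2=0$.

In Sections 2-4, $X$ is isotropic and strictly sub-Gaussian. Fix $h \in \R^d$ and set $Y = X(h)-h$. Then
\[
\E\,e^{\langle t,Y\rangle} = e^{|t|^2/2 + A(h) - A(h+t)} \leq e^{A(h) + |t|^2/2}, \quad t \in \R^d. \tag{2.1}
\]
The vector $Y$ has mean $\mu = -A'(h)$ and covariance matrix $R = I_d - A''(h)$. By (2.1) and Jensen's inequality, $|\mu|^2 \leq 2A(h)$, as was also noted in \cite{BG2}. In addition,
\[
d - \E\,|Y|^2 \leq \Delta A(h) \leq d. \tag{2.2}
\]
The loss caused by the shift will be measured by
$$
N(h) = 1 + d\,A(h) + (\Delta A(h))^+ .
$$
Note that $N(0)=1$, and that $N(h) \leq 3d$ when $A(h) \leq 1$.

\St{Proposition 2.1.}{Let $A(h) \leq 1$. For a symmetric matrix $0 \leq Q \leq I_d$, put $V_Q = \langle QY,Y\rangle - \Tr Q$. Then
\[
\E V_Q \leq \frac{2A(h)}{s} + sd \quad \Big(0<s\leq \frac12\Big), \qquad \E V_Q^2 \leq Cd\,N(h). \tag{2.3}
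\]}

{\bf Proof.} Following \cite{HKZ}, insert $t = \sqrt s\,Q^{1/2}Z$ in (2.1) and average over $Z$. Since $-\log(1-x) \leq x+x^2$ on $[0,\frac12]$, we get
\[
\E\,e^{sV_Q/2} \leq e^{A(h) - \frac s2 \Tr Q}\,\det(I_d - sQ)^{-1/2} \leq e^{A(h) + s^2d/2}. \tag{2.4}
\]
Jensen's inequality gives the first claim.

Now take $s = \frac{1}{2d}$. By (2.2) and the first claim for the matrix $I_d - Q$,
$$
-\E V_Q = d - \E\,|Y|^2 + \E V_{I_d-Q} \leq \Delta A(h) + 4d\,A(h) + \tfrac12 \leq 4N(h).
$$
We have $V_Q \geq -d$, and $e^x \geq 1+x+x^2/3$ for $x \geq -1$. Hence (2.4) yields
$$
\frac{\E V_Q^2}{48\,d^2} \leq e^{A(h) + 1/(8d)} - 1 - \frac{\E V_Q}{4d} \leq \frac{C N(h)}{d}.
$$
\qed

\vskip2mm
Write $A'' = A''_+ - A''_-$ for the decomposition into positive and negative parts. If $Q$ is the orthogonal projection onto the range of $A''_-(h)$, then $\E V_Q \geq \Tr Q(R-I_d) = \Tr A''_-(h)$. Thus, for $A(h) \leq 1$,
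\[
\Tr A''_-(h) \leq \frac{2A(h)}{s} + sd, \quad 0<s\leq\frac12. \tag{2.5}
\]

\section{{\bf A Weighted Inequality for the Mehler Kernel}}

\noindent
The Mehler kernel is defined by
$$
M_\rho(x,y) = (1-\rho^2)^{-d/2}\exp\Big\{\frac{2\rho\langle x,y\rangle - \rho^2(|x|^2+|y|^2)}{2(1-\rho^2)}\Big\}.
$$
The function $M_{\sqrt\rho}(\cdot,y)$ is the density of $\sqrt\rho\,y + \sqrt{1-\rho}\,Z$ with respect to $\gamma$, and
$$
\int M_{\sqrt\rho}(x,y)\,M_{\sqrt\rho}(x,y')\,d\gamma(x) = M_\rho(y,y').
$$
For $0<\rho\leq\frac12$, put
$$
s = \frac{\rho}{1-\rho^2}, \qquad \lambda = s\rho - \frac{s^2}{2} = \frac{\rho^2}{2} - \frac{\rho^6}{2(1-\rho^2)^2}.
$$
Then $\frac12\rho^2 - \frac29\rho^4 \leq \lambda \leq \frac12\rho^2$. Since $-\log(1-\rho^2) \leq \rho^2 + \frac23\rho^4$, we have
\[
(1-\rho^2)^{-d/2} \leq e^{\lambda d + d\rho^4}. \tag{3.1}
\]

\St{Proposition 3.1.}{For $0<\rho\leq\frac12$ and every Borel function $g \geq 0$ on $\R^d$,
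\[
\int \big(\E\,g(Y)M_{\sqrt\rho}(x,Y)\big)^2\,d\gamma(x) \leq
e^{A(h) + d\rho^4}\ \E\,g(Y)^2\,e^{-\lambda(|Y|^2-d)}. \tag{3.2}
\]}

{\bf Proof.} Let $Y'$ be an independent copy of $Y$, and let $u(y) = g(y)\,e^{-s\rho|y|^2/2}$. The left-hand side equals
$$
(1-\rho^2)^{-d/2}\ \E\,u(Y)u(Y')\,e^{s\langle Y,Y'\rangle}.
$$
Use $u(Y)u(Y') \leq \frac12(u(Y)^2+u(Y')^2)$ and the symmetry, and then apply (2.1) to $Y'$. The last expectation is thereby bounded by
$$
e^{A(h)}\,\E\,u(Y)^2 e^{s^2|Y|^2/2} = e^{A(h)}\,\E\,g(Y)^2e^{-\lambda|Y|^2}.
$$
Now apply (3.1). \qed

\vskip2mm
The weight in (3.2) is large when $|Y|$ is small, and strict sub-Gaussianity gives no exponential bound on the probability of this event. However, for $h=0$ the logarithm of the weight has mean zero, which is enough for the relative entropy.

\St{Corollary 3.2.}{For $0<\rho\leq\frac12$, the vector $X_\rho = \sqrt\rho\,X + \sqrt{1-\rho}\,Z$ satisfies
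$$
D(X_\rho||Z) \leq d\rho^4.
$$}

{\bf Proof.} Let $\psi$ be a bounded Borel function, and put
$$
v(y) = \int e^{\psi(x)/2}M_{\sqrt\rho}(x,y)\,d\gamma(x), \qquad J = \E\,v(X)^2e^{\lambda(|X|^2-d)}.
$$
By (2.4), $J$ is finite. With $g(y) = v(y)\,e^{\lambda(|y|^2-d)}$, Cauchy's inequality and (3.2) for $h=0$ give
$$
J^2 = \Big(\int e^{\psi(x)/2}\ \E\,g(X)M_{\sqrt\rho}(x,X)\,d\gamma(x)\Big)^2 \leq e^{d\rho^4}J\int e^\psi\,d\gamma.
$$
On the other hand, two applications of Jensen's inequality show that
$$
\log J \geq 2\,\E\log v(X) \geq \E\,\psi(X_\rho).
$$
Hence $\E\,\psi(X_\rho) - \log\int e^\psi d\gamma \leq d\rho^4$. The supremum of the left-hand side over all $\psi$ is $D(X_\rho||Z)$. \qed

\St{Corollary 3.3.}{If $A(h) \leq 1$, then $\|\Psi_Y^{(k)}(0)\|^2 \leq C_k\,d^{\frac k2-1}N(h)$ for every $k \geq 1$. Moreover,
\[
\kappa_3 = 0, \qquad \kappa_4^2 \leq Cd, \qquad \kappa_5^2 \leq Cd^{3/2}. \tag{3.3}
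\]}

{\bf Proof.} Take $g=1$ and $\rho = \frac{1}{2\sqrt d}$ in (3.2). The entries of $\Psi_Y^{(k)}(0)$ are the expectations of the Hermite polynomials of degree $k$ in $Y$. They are multiplied by $\rho^{k/2}$ when $Y$ is replaced with $\sqrt\rho\,Y + \sqrt{1-\rho}\,Z$. By Bessel's inequality, the left-hand side of (3.2) is therefore at least $1 + \rho^k\|\Psi_Y^{(k)}(0)\|^2/k!$.

For $V = |Y|^2-d$ we have $-\lambda V \leq 1$ and $\lambda \leq \frac{1}{8d}$. By (2.2)-(2.3),
$$
\E\,e^{-\lambda V} \leq 1 - \lambda\,\E V + \lambda^2\,\E V^2 \leq 1 + CN(h)/d.
$$
Hence the right-hand side of (3.2) is at most $1+CN(h)/d$, which proves the first claim. The bounds in (3.3) correspond to $h=0$. Finally, $\kappa_3=0$, because $\Psi \leq 1$ on $\R^d$ and $\Psi(t) = 1 + O(|t|^3)$. \qed

\St{Corollary 3.4.}{Let $A(h) \leq 1$, and let $(1.3)$ hold for this $h$. Then $2\eta I_d \leq R \leq CI_d$, the isotropic vector $\widehat X(h) = R^{-1/2}(Y-\mu)$ is $\sigma$-sub-Gaussian, and
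\[
\Theta(\widehat X(h)) \leq Cd\,N(h). \tag{3.4}
\]
Here $\sigma$ and $C$ depend on $\eta$ only.}

{\bf Proof.} Letting $t \to 0$ in (1.3), we get $R \geq 2\eta I_d$. By (2.1), $\E\,e^{\langle\theta,Y\rangle^2/4} \leq e\sqrt2$ for all unit vectors $\theta$. Hence $Y-\mu$ is $C$-sub-Gaussian with an absolute constant, and the first two claims follow.

Up to an additive constant, $|\widehat X(h)|^2$ equals $\langle R^{-1}Y,Y\rangle - 2\langle R^{-1}\mu,Y\rangle$. The linear term has bounded variance, and (2.3) with $Q = 2\eta R^{-1}$ applies to the quadratic one. Next, denoting symmetrization by Sym, we have
$$
\E\,(Y-\mu)^{\otimes3} = \Psi_Y'''(0) + 3\,{\rm Sym}\big((I_d-R)\otimes\mu\big) - \mu^{\otimes3}.
$$
By Corollary 3.3, the squared norm of this tensor is at most $C\sqrt d\,N(h) + Cd$. Passing to $\widehat X(h)$ multiplies it by at most $(2\eta)^{-3}$. \qed

\section{{\bf Proof of Theorem 1.1}}

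\noindent
Talagrand's inequality \cite{T1} states that $W_2^2(U,Z) \leq 2D(U||Z)$ for any random vector $U$. Together with Corollary 3.2, it gives
$$
W_2(X_\rho,Z) \leq \sqrt{2d}\,\rho^2, \quad 0<\rho\leq\tfrac12.
$$
The independent coupling shows that this is true for $\rho=1$ as well.

Let $u=0$ or $u \geq 1$, and put $T_j = X_{j+1}+\dots+X_n + \sqrt{u+j}\,Z$ for $0 \leq j \leq n$. Adding a common independent summand does not increase $W_2$. So, with $\rho = 1/(u+j)$,
$$
W_2(T_{j-1},T_j) \leq \sqrt{u+j}\ W_2(X_\rho,Z) \leq \sqrt{2d}\,(u+j)^{-3/2}.
$$
Summing over $j$, we obtain for $S_n = \sqrt n\,Z_n$
$$
W_2^2(S_n,\sqrt n\,Z) \leq 16\,d, \qquad W_2^2\big(S_n+\sqrt u\,Z,\sqrt{n+u}\,Z\big) \leq \frac{8d}{u} \quad (u \geq 1).
$$
The first of these is the first claim in (1.2).

By the joint convexity of the relative entropy,
$$
D\big(U+\sqrt v\,Z'\,||\,U'+\sqrt v\,Z'\big) \leq \frac{1}{2v}\,W_2^2(U,U').
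$$
If $u \geq 1$, combine this for $v=u$ with the second bound above. If $0<u<1$, combine it for $v=2u$ with the first one. In both cases,
$$
D\big(S_n+\sqrt{2u}\,Z\,||\,\sqrt{n+2u}\,Z\big) \leq \frac{4d}{u^2}.
$$
The choice $2u = \ep^2n$ completes the proof. \qed

\vskip2mm
The argument did not use that the summands are identically distributed.

\section{{\bf Powers of the Laplace Transform near the Origin}}

\noindent
In this section $X$ is any isotropic $\sigma$-sub-Gaussian vector, so that $\sigma \geq 1$. We write $\Theta = \Theta(X)$ and fix $\beta \geq 1$. The constants depend on $\sigma$ and $\beta$ only.

\St{Proposition 5.1.}{There is $r = r(\sigma,\beta) \in (0,1)$ such that the following holds for $n \geq Cd$.

$a)$ We have
$$
\log\E\,\Big|\Psi\Big(\frac{Z+iZ'}{\sqrt n}\Big)\Big|^{\beta n}1_{\{|Z+iZ'| \leq r\sqrt n\}} \leq C\Big(\frac{\kappa_3^2}{n} + \frac{d^2}{n^2}\Big).
$$
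If $\kappa_3=0$, the right-hand side may be replaced with $C\,(\kappa_4^2/n^2 + \kappa_5^2/n^3 + d^3/n^4)$.

$b)$ For every $w \in \C$ with $|w| \leq 1$,
$$
\log\E\,\Big|\Psi\Big(\frac{wZ}{\sqrt n}\Big)\Big|^{\beta n}1_{\{|Z| \leq r\sqrt n\}} \leq \frac{C\Theta}{n}.
$$}

We use the following form of the Bakry-\'Emery criterion, cf. \cite{BL}. Let a probability measure $\nu$ have density $e^{-W}$ on a convex set, with $W'' \geq \theta I$, $\theta>0$. Then $\Var_\nu(g) \leq \frac1\theta\int|\nabla g|^2d\nu$ for smooth $g$, and
$$
D(\nu'||\nu) \leq \frac{1}{2\theta}\int\Big|\nabla\log\frac{d\nu'}{d\nu}\Big|^2d\nu'
$$
for probability measures $\nu'$ with a smooth positive density relative to $\nu$.

Given a closed Euclidean ball $B$ in any dimension, let $\E_B$ denote the expectation under the standard Gaussian measure conditioned on $B$.

\St{Lemma 5.2.}{If a smooth function $U$ satisfies $U'' \leq \frac12 I$ on $B$, then
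$$
\log\E_B\,e^U \leq \E_B\,U + \E_B\,|\nabla U|^2.
$$}

{\bf Proof.} Let $\nu'$ be the conditioned Gaussian measure, and let $d\nu$ be proportional to $e^U d\nu'$. Then $D(\nu'||\nu) = \log\E_B e^U - \E_B U$, and one may take $\theta=\frac12$. \qed

\St{Lemma 5.3.}{For any complex random variable $u$ and every $k \geq 0$,
\[
|\E\,uX|^2 \leq \E\,|u|^2, \qquad \|\E\,uX^{\otimes k}\|^2 \leq C_k\,d^{k/2}\,\E\,|u|^2. \tag{5.1}
\]
For $n \geq Cd$, the random variable $V = |X|^2-d$ satisfies
\[
\E\,V^2e^{|V|/n} \leq C\,(1+\E V^2) \leq C\Theta. \tag{5.2}
\]}

{\bf Proof.} The first bound is Bessel's inequality. If $(u',X')$ is an independent copy of $(u,X)$, then
$$
\|\E\,uX^{\otimes k}\|^2 = \E\,u\,\overline{u'}\,\langle X,X'\rangle^k \leq \E\,|u|^2\,\big(\E\,\langle X,X'\rangle^{2k}\big)^{1/2}.
$$
By sub-Gaussianity, $\E\,\langle X,X'\rangle^{2k} \leq C_k\,\E\,|X|^{2k} \leq C_k'd^k$.

On the event $|X|^2 \leq 8\sigma^2d$, the factor $e^{|V|/n}$ is bounded. On its complement,
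$$
V^2e^{|V|/n} \leq Ce^{|X|^2/(8\sigma^2)} \leq Ce^{-d}\,e^{|X|^2/(4\sigma^2)}.
$$
As in (2.4), $\E\,e^{|X|^2/(4\sigma^2)} \leq 2^{d/2}$, and (5.2) follows. \qed

\vskip2mm
We also record that $|\Psi(z)| \leq \E\,|e^{\langle z,X\rangle - z^2/2}| \leq e^{\sigma^2|z|^2}$. For complex $\tau$ with $|\tau| \leq \frac{1}{4\sigma^2}$, one may therefore integrate over $Z$ first to get
\[
\E\,\Psi(\sqrt\tau\,Z) = (1+\tau)^{-d/2}\ \E\exp\Big\{\frac{\tau|X|^2}{2(1+\tau)}\Big\}. \tag{5.3}
\]

{\bf Proof of Proposition 5.1.} In case $a)$, put $\xi = (Z,Z')$ and $z = (Z+iZ')/\sqrt n$. In case $b)$, put $\xi = Z$ and $z = wZ/\sqrt n$. Let $B = \{|\xi| \leq r\sqrt n\}$. Once $r$ is fixed, $\P(B^c) \leq e^{-cn} \leq \frac12$ for $n \geq Cd$.

\vskip2mm
{\sl Step 1: reduction to a second moment.} By Schwarz's lemma on complex lines, $|L-1| \leq \frac12$ and $|\Psi-1| \leq \frac12$ on a complex ball of radius $r_0 = r_0(\sigma)$. On this ball $\ell = \log\Psi$ is holomorphic and bounded by 1, and it vanishes to third order at zero. Hence $|\ell(\zeta)| \leq (|\zeta|/r_0)^3$. Cauchy's estimate then gives
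$$
|\langle\ell''(\zeta)v,v\rangle| \leq 16\,r_0^{-3}\,|\zeta|\,|v|^2, \quad |\zeta| \leq r_0/2, \ v \in \C^d.
$$
So, if $r$ is small enough, $U(\xi) = \beta n\,{\rm Re}\,\ell(z)$ satisfies $U'' \leq \frac12I$ on $B$. We have $\ell' = G/L$ with the entire vector-function
$$
G(\zeta) = \E\,(X-\zeta)\,e^{\langle\zeta,X\rangle}.
$$
Thus $|\nabla U|^2 \leq 4\beta^2n\,|G(z)|^2$ on $B$, and by Lemma 5.2,
\[
\log\E\,e^U1_B \leq \E_B\,U + Cn\,\E\,|G(z)|^2. \tag{5.4}
\]

{\sl Step 2: derivatives of $G$.} We have
$$
G^{(k)}(\zeta) = \E\,\big[(X-\zeta)\otimes X^{\otimes k} - P_k(X)\big]\,e^{\langle\zeta,X\rangle},
$$
where $P_0=0$, and $P_k(X)$ is a sum of $k$ tensors obtained from $I_d\otimes X^{\otimes(k-1)}$ by permuting indices. By (5.1),
$$
\|G^{(k)}(\zeta)\|^2 \leq C_k\,d^{(k+1)/2}\,(1+|\zeta|^2)\,e^{2\sigma^2|\zeta|^2}.
$$
For $F = G^{(k)}$, the Gaussian Poincar\'e inequality gives
$$
\E\,\|F(z)\|^2 \leq \|\E F(z)\|^2 + \frac2n\,\E\,\|F'(z)\|^2.
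$$
Iterating it $j$ times, we get for $n \geq Cd$
\[
\E\,|G(z)|^2 \leq C_j\sum_{k=0}^{j-1}\frac{\|\E\,G^{(k)}(z)\|^2}{n^k} + C_j\,\frac{d^{(j+1)/2}}{n^j}. \tag{5.5}
\]

{\sl Step 3: case $a)$.} The law of $z$ and the event $B$ are invariant under $z \mapsto e^{i\theta}z$. By the mean value property, $\E_BU=0$ and $\E\,G^{(k)}(z) = G^{(k)}(0)$. Since $G = L\ell'$, we have $G(0)=0$, $G'(0)=0$ and $\|G''(0)\| = \kappa_3$. The first claim follows from (5.4) and (5.5) with $j=3$.

If $\kappa_3=0$, then $G(\zeta) = \Psi'(\zeta) + O(|\zeta|^5)$. Hence $\|G^{(3)}(0)\| = \kappa_4$ and $\|G^{(4)}(0)\| = \kappa_5$, and we take $j=5$.

\vskip2mm
{\sl Step 4: case $b)$.} Put $\tau = w^2/n$ and $u = e^{\tau V/2}-1$. By (5.2), $\E\,|u|^2 \leq C\Theta/n^2$. Since $\E\,e^{\langle z,x\rangle} = e^{\tau|x|^2/2}$ and $\E\,z\,e^{\langle z,x\rangle} = \tau x\,e^{\tau|x|^2/2}$,
$$
\E\,G^{(k)}(z) = e^{\tau d/2}\ \E\,(1+u)\,T_k, \qquad T_k = (1-\tau)X^{\otimes(k+1)} - P_k(X).
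$$
Here $\E T_0=0$, $\E T_1 = -\tau I_d$ and $\|\E T_2\| \leq 2\kappa_3$. By (5.1), $\|\E\,uT_k\|^2 \leq Cd^k\,\E\,|u|^2$ for $k=0,1,2$. Thus (5.5) with $j=3$ gives
\[
\E\,|G(z)|^2 \leq C\Theta/n^2. \tag{5.6}
\]

It remains to bound $\E_BU$. With $\tau' = \frac{\tau}{2(1+\tau)}$, the relations (5.3), (5.2) and $\E V=0$ yield
$$
\E\,\Psi(z) = \big(1+O(d/n^2)\big)\,\E\,e^{\tau'V} = 1+O(\Theta/n^2).
$$
Since $\E\,|\Psi(z)|^2 \leq C$, conditioning on $B$ changes this expectation by $O(e^{-cn})$. On $B$ we have $|\Psi'(z)| \leq C|G(z)|$. So the Poincar\'e inequality on $B$ and (5.6) lead to
\[
|\E_B\Psi(z)-1| \leq \frac{C\Theta}{n^2}, \qquad \E_B\,|\Psi(z)-\E_B\Psi(z)|^2 \leq \frac{C\Theta}{n^3}. \tag{5.7}
\]
By Jensen's inequality, $\E_BU \leq \frac{\beta n}{2}\log\E_B|\Psi(z)|^2 \leq C\Theta/n$. Insert this and (5.6) in (5.4). \qed

\section{{\bf Fourier Integrals. A Local Limit Theorem}}

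\noindent
The Esscher transform commutes with convolution. Hence, if $Z_n$ has a density, the normalized sum $Y_n$ of $n$ independent copies of $X(h)-h$ has density
\[
y \ \longmapsto \ e^{nA(h)}\,q_n(y+h\sqrt n)\,\varphi(y). \tag{6.1}
\]
This is the basic identity of \cite{BG2}. Bounding this density by Fourier inversion, we get for all $x,h \in \R^d$
\[
q_n(x\sqrt n) \leq e^{\frac n2|x-h|^2 - nA(h)}\,\Big(\frac{n}{2\pi}\Big)^{d/2}\int|f_h(t)|^n\,dt. \tag{6.2}
\]
In the situations considered below the integral is finite by the next lemma, and we take the continuous version of $q_n$.

\St{Lemma 6.1.}{Let $X$ be sub-Gaussian with $D_\alpha(p_m||\varphi) \leq D_0$. Put $k = \lceil\frac{\alpha}{\alpha-1}\rceil$ if $1<\alpha<\infty$, and $k=1$ if $\alpha=\infty$. For $n \geq 4km$ and all $h$,
\[
\Big(\frac{n}{2\pi}\Big)^{d/2}\int|f_h(t)|^{n/2}\,dt \leq (8ek)^{d/2}\,e^{E(h)}, \tag{6.3}
\]
where $E(h) = D_0 + \frac12k^2m|h|^2 - kmK(h)$. For $k=1$, $E(h) = D_0+mA(h)$.}

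{\bf Proof.} Put $v = h\sqrt m$. The probability density $g(x) = e^{\langle v,x\rangle - mK(h)}p_m(x)$ has characteristic function $f_h(t/\sqrt m)^m$. We claim that
$$
\|g^{*k}\|_\infty \leq (2\pi)^{-d/2}e^{E(h)}.
$$
For $k=1$ this is immediate. For $k \geq 2$, let $b = \frac{k}{k-1} \leq \alpha$. By Young's inequality,
$$
\|g^{*k}\|_\infty \leq \|g\|_b^k = e^{-kmK(h)}\Big(\int q_m(x)^b\,\big(e^{k\langle v,x\rangle}\varphi(x)\big)^{b-1}d\gamma(x)\Big)^{k-1}.
$$
The claim follows from $e^{k\langle v,x\rangle}\varphi(x) \leq (2\pi)^{-d/2}e^{k^2|v|^2/2}$ and $D_b \leq D_\alpha$.

By a theorem of Bobkov and Chistyakov \cite{BC}, any bounded probability density $p$ on $\R^d$ satisfies $\|p^{*j}\|_\infty \leq (e/j)^{d/2}\|p\|_\infty$. Hence, by Plancherel's theorem,
$$
\frac{m^{d/2}}{(2\pi)^d}\int|f_h(t)|^{2jkm}\,dt = \|g^{*jk}\|_2^2 \leq \|g^{*jk}\|_\infty \leq \Big(\frac{e}{2\pi j}\Big)^{d/2}e^{E(h)}.
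$$
Take $j = [\frac{n}{4km}] \geq \frac{n}{8km}$. \qed

\vskip2mm
As a first application, we get a local limit theorem whose error, relative to the maximum of $\varphi$, contains no exponential factor. In the strictly sub-Gaussian case $\Theta(X) \leq Cd$, by (2.3) and (3.3), so this error is $O(\sqrt{d/n})$.

\St{Proposition 6.2.}{Let $X$ be isotropic and $\sigma$-sub-Gaussian. Assume that $(1.3)$ holds for $h=0$, and that $p_m \leq e^{D_0}\varphi(0)$ with $D_0 \geq 0$. For $n \geq C(\Theta(X)+m+D_0)$,
$$
\sup_x|p_n(x)-\varphi(x)| \leq C\varphi(0)\sqrt{\Theta(X)/n}, \qquad C = C(\sigma,\eta).
$$}

{\bf Proof.} By Fourier inversion, the supremum is at most $\varphi(0)\,\E\,|\Psi(z)^n-1|$ with $z = iZ/\sqrt n$. Take $B$ from Proposition 5.1 $b)$ with $\beta=2$. For $h=0$ and $k=1$, the proof of (6.3) needs only the present bound on $p_m$. Together with (1.3), it shows that $B^c$ contributes $O(e^{-cn})$ to the expectation. On $B$, use
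$$
|\Psi^n-1| \leq n\,|\Psi-1|\,\max(1,|\Psi|^n)
$$
and Cauchy's inequality. By (5.7), $n^2\,\E_B|\Psi(z)-1|^2 \leq C\Theta/n$, while $\E\,|\Psi(z)|^{2n}1_B \leq C$. \qed

\section{{\bf Proof of Theorem 1.2}}

\noindent
We begin with the last inequality in (1.4).

\St{Lemma 7.1.}{If $X$ is isotropic and $\sigma$-sub-Gaussian, then $\kappa_3^2 \leq C\sigma^6d\log(2d)$.}

{\bf Proof.} We need two known facts. By Talagrand's comparison theorem \cite{T2}, $(\E\,\|X\|_*^2)^{1/2} \leq C\sigma\,\E\,\|Z\|_*$ for every seminorm $\|\cdot\|_*$ on $\R^d$. Secondly, if symmetric $d\times d$ matrices satisfy $\sum_j B_j^2 \leq I_d$, then the seminorm $\|x\|_* = \|\sum_j x_jB_j\|_{\rm op}$ obeys $\E\,\|Z\|_* \leq \sqrt{2\log(2d)}$, cf. \cite{Tr}.

Assume that $\kappa_3>0$. Let $T_j = \E\,\langle X,e_j\rangle X\otimes X$ and $S = \sum_jT_j^2$, so that $\Tr S = \kappa_3^2$. Put
$$
\lambda = \kappa_3/\sqrt d, \qquad W = \lambda I_d + S/\lambda, \qquad B_j = W^{-1/2}T_jW^{-1/2}.
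$$
Then $\Tr W = 2\kappa_3\sqrt d$. Since $W^{-1} \leq I_d/\lambda$, we have
$$
\sum_jB_j^2 \leq W^{-1/2}(S/\lambda)W^{-1/2} \leq I_d.
$$
By Minkowski's inequality, $(\E\,\langle WX,X\rangle^2)^{1/2} \leq C\sigma^2\,\Tr W$. Therefore
$$
\kappa_3^2 = \E\sum_j\langle X,e_j\rangle\langle T_jX,X\rangle \leq \E\,\|X\|_*\langle WX,X\rangle \leq C\sigma^3\kappa_3\sqrt{d\log(2d)}.
$$
\qed

\vskip2mm
{\bf Upper bounds.} Take $r$ from Proposition 5.1 with $\beta=\alpha$. Since $L \geq 1$,
$$
\sup_t|f_x(t)-f_0(t)|^2 \leq \E\,\Big(\frac{e^{\langle x,X\rangle}}{L(x)}-1\Big)^2 \leq e^{2\sigma^2|x|^2}-1.
$$
By (1.3) and the bound $\Psi(x) \leq e^{\sigma^2|x|^2}$, there is therefore $r_1 \in (0,r/2]$, depending on $\alpha,\sigma,\eta$, such that
$$
\Psi(x)^2\,|f_x(t)| \leq 1-c \quad {\rm for} \ |x| \leq r_1, \ |t| \geq r/2.
$$

Let $|x| \leq r_1$, and apply (6.2) with $h=x$, noting that $e^{-A(x)} = \Psi(x)$. By (6.3), the region $|t| \geq r/2$ contributes at most $(1-c)^{n/2}e^{C(d+m+D_0)} \leq e^{-c'n}$. In the remaining region we use
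$$
\Psi(x)\,|f_x(t)| = |\Psi(x+it)|\,e^{-|t|^2/2}.
$$
Thus, for $|y| \leq r_1\sqrt n$,
$$
q_n(y) \leq \E\,\Big|\Psi\Big(\frac{y+iZ'}{\sqrt n}\Big)\Big|^n1_{\{|Z'| \leq r\sqrt n/2\}} + e^{-c'n}.
$$
Let $\delta$ denote the right-hand side in Proposition 5.1 $a)$, in either of its two forms. By the inequalities of Minkowski and Jensen,
\[
\|q_n1_{\{|y| \leq r_1\sqrt n\}}\|_{L^\alpha(\gamma)} \leq e^{\delta/\alpha} + e^{-c'n}. \tag{7.1}
\]

For larger $y = x\sqrt n$, take $h = x/\sigma^2$ in (6.2). Using $0 \leq K(h) \leq \sigma^2|h|^2/2$ and (6.3), we get
$$
q_n(y) \leq e^{C(d+D_0)}\exp\Big\{\frac12\Big(1-\frac{1}{\sigma^2}+\frac{k^2m}{n}\Big)|y|^2\Big\}.
$$
The assumption on $\sigma$ means that $\alpha(1-\sigma^{-2})<1$. Hence $q_n(y)^\alpha\varphi(y) \leq e^{C(d+D_0)-c|y|^2}$ for $n \geq Cm$. The integral of this bound over $|y|>r_1\sqrt n$ is at most $e^{-c'n}$ for $n \geq C(d+D_0)$.

Together with (7.1), this gives $D_\alpha(p_n||\varphi) \leq C\delta + Ce^{-cn}$. Since $e^{-cn} \leq C/n^2$, the upper bound in (1.4) follows. In the strictly sub-Gaussian case, (3.3) allows us to take
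$$
\delta = C\Big(\frac{d}{n^2}+\frac{d^{3/2}}{n^3}+\frac{d^3}{n^4}\Big) \leq \frac{C'd}{n^2},
$$
which proves (1.5).

\vskip2mm
{\bf Lower bound.} Let $b = \min(\alpha,2)$. Nelson's hypercontractive inequality \cite{N} states that $\sum_k(b-1)^k\|g_k\|_{L^2(\gamma)}^2 \leq \|g\|_{L^b(\gamma)}^2$, where $g_k$ is the component of degree $k$ in the Hermite expansion of $g$. For $g=q_n$, we have $g_0=1$ and $\|g_3\|_{L^2(\gamma)}^2 = \kappa_3^2/(6n)$. Hence, for every $n$,
\[
D_\alpha(p_n||\varphi) \geq D_b(p_n||\varphi) \geq \log\Big(1+\frac{(b-1)^3\kappa_3^2}{6n}\Big). \tag{7.2}
\]
\qed

\section{{\bf Proof of Theorem 1.3 and Corollary 1.4}}

\noindent
Here the constants depend on $\eta$ only. For a point $h$ with $A(h) \leq 1$, we keep the notation $R$, $\mu$, $\widehat X(h)$ of Sections 2-3 and write $\widehat\Psi = \Psi_{\widehat X(h)}$. By Corollary 3.4 and Proposition 5.1 $b)$ with $\beta=1$, there is $r = r(\eta)$ such that, for $|w| \leq 1$,
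\[
\E\,\Big|\widehat\Psi\Big(\frac{wZ}{\sqrt n}\Big)\Big|^n1_{\{|Z| \leq r\sqrt n\}} \leq e^{\delta(h)}, \tag{8.1}
\]
where
\[
\delta(h) = \frac{Cd\,N(h)}{n} = C\Big(\frac dn + \frac{d^2}{n^2}\,nA(h) + \frac dn\,(\Delta A(h))^+\Big). \tag{8.2}
\]
The coefficients of $nA(h)$ and $(\Delta A(h))^+$ in (8.2) are as small as we wish when $n/d$ is large.

\vskip2mm
{\bf Upper bound.} We apply (6.2) with $x=h$. If $A(h)>1$, then by (6.3),
$$
q_n(h\sqrt n) \leq (8e)^{d/2}e^{D_0-(n-m)A(h)} \leq 1.
$$

Let $A(h) \leq 1$. In the region $|R^{1/2}t|>r$ we have $|t| \geq c$. By (1.3) and (6.3), this region contributes at most $e^{-cn}$ to (6.2). In the remaining region substitute $t = R^{-1/2}\xi/\sqrt n$, so that $|f_h(t)|^n = |\widehat\Psi(i\xi/\sqrt n)|^n e^{-|\xi|^2/2}$. Then (8.1) gives
\[
q_n(h\sqrt n) \leq \exp\Big\{-nA(h) - \frac12\log\det R + \delta(h)\Big\} + e^{-cn}. \tag{8.3}
\]
Since $R = I_d - A''(h) \geq 2\eta I_d$, we have, with $C_0 = \frac{1}{4\eta}$,
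$$
-\frac12\log\det R \leq C_0\,\Tr A''_+(h) = C_0\,\Delta A(h) + C_0\,\Tr A''_-(h).
$$
By (2.5) with $s = 8C_0/n$, the last term is at most $\frac n4A(h) + Cd/n$. In view of (8.2), the exponent in (8.3) does not exceed
$$
C\,(\Delta A(h))^+ - \frac n2\,A(h) + \frac{Cd}{n} \leq C\,\omega(cn) + \frac{Cd}{n}.
$$
This proves the upper bound in (1.6).

\vskip2mm
{\bf Lower bound.} Since $\Delta A \leq d \leq n$ and $D_\infty \geq 0$, it suffices to consider points $h$ with $A(h) \leq 1$ and $\Delta A(h)>0$. Let $\widehat Z_n = R^{-1/2}(Y_n - \mu\sqrt n)$, with $Y_n$ as in Section 6. This is the normalized sum of $n$ independent copies of $\widehat X(h)$, so it is $\sigma$-sub-Gaussian with $\sigma = \sigma(\eta)$. Put $s_0 = \frac{1}{8\sigma^2}$ and
$$
F(s) = (1-s)^{-d/2}\ \E\exp\Big\{-\frac{s\,|\widehat Z_n|^2}{2(1-s)}\Big\}.
$$
This function is holomorphic near the disc $|s| \leq s_0$ and positive for real $s$, and $F(0)=1$.

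By (5.3), applied to $\widehat Z_n$, we have $F(s) = \E\,\widehat\Psi(wZ/\sqrt n)^n$ with $w^2=-s$. For $|s| \leq s_0$, the integrand is bounded in modulus by $e^{|Z|^2/8}$. Hence the event $|Z|>r\sqrt n$ contributes at most $2^{d/2}e^{-r^2n/8} \leq e^{-cn}$. Using (8.1) and increasing the constant in (8.2), we obtain
$$
\log|F(s)| \leq \delta(h), \quad |s| \leq s_0.
$$

Consider this disc with a slit along $J = [s_0/2,s_0]$. The harmonic measure of the slit at the origin is an absolute constant $\theta \in (0,1)$. The two-constants theorem (cf. \cite{R}) gives
$$
0 = \log F(0) \leq \theta\,\max_{s \in J}\log F(s) + (1-\theta)\,\delta(h).
$$
So $\log F(s) \geq -\delta(h)/\theta$ for some $s \in J$.

On the other hand, by (6.1), the density of $Y_n$ is at most $e^{nA(h)+D_\infty}\varphi$, where $D_\infty = D_\infty(p_n||\varphi)$. For a matrix $Q \geq 0$ and any vector $v$, one has $\E\,e^{-\frac12\langle Q(Z-v),Z-v\rangle} \leq \det(I_d+Q)^{-1/2}$. Taking $Q = \frac{s}{1-s}R^{-1}$, we get
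$$
F(s) \leq e^{nA(h)+D_\infty}\det\big((1-s)I_d+sR^{-1}\big)^{-1/2} \leq e^{nA(h)+D_\infty}(\det R)^{s/2},
$$
where the last step is the arithmetic-geometric mean inequality. Finally, $\log\det R \leq \Tr(R-I_d) = -\Delta A(h)$. Combining these bounds with (8.2), we arrive at
$$
D_\infty \geq \frac{s_0}{4}\,\Delta A(h) - nA(h) - \frac{\delta(h)}{\theta} \geq \frac{s_0}{8}\,\Delta A(h) - 2nA(h) - \frac{Cd}{n}.
$$
It remains to take the supremum over $h$. \qed

\vskip3mm
{\bf Proof of Corollary 1.4.} Part $a)$ is immediate from (1.6). If (1.7) holds, then $\omega(u) \leq C_2^2d/(2u)$ for $u \geq 2C_2d$, and the upper bound in (1.6) gives the rate $d/n$.

Conversely, this rate and the lower bound in (1.6) imply that $\omega(u) \leq Cd/u$ for all $u \geq Cd$. That is, $\Delta A \leq uA + Cd/u$ for these $u$. Choose $u = Cd+\sqrt{d/A}$ if $A>0$, and let $u \to \infty$ if $A=0$. \qed

\vskip2mm
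For a fixed distribution, $\omega(u) \to 0$ as $u \to \infty$ if and only if $\limsup_{A \to 0}\Delta A \leq 0$. By (2.5), the latter is equivalent to $\lim_{A \to 0}A''=0$. Together with Proposition 9.1 below, this recovers (1.1).

\section{{\bf Examples. Optimality of the Bounds}}

\noindent
If $X = X_0+\ep Z$, then (1.3) holds for all $h$ with $\eta = \ep^2/2$. More generally, this condition may be checked on planes.

\St{Proposition 9.1.}{Suppose that the projections of $Z_m$ onto subspaces of dimension at most two have densities bounded by $M$ times the standard normal one. Then $(1.3)$ holds whenever $A(h) \leq 2$, with $\eta$ depending on $M$ and $m$ only.}

{\bf Proof.} Projecting onto the span of $h$ and $t$, we may assume that $d \leq 2$. By (6.1), $Y_m$ has density at most $M'\varphi$, where $M' = Me^{2m}$. With $v = t\sqrt m$, we have, for some real $\theta$,
$$
1-|f_h(t)|^m = \E\,\big(1-\cos(\langle v,Y_m\rangle-\theta)\big).
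$$
The probability that $\langle v,Y_m\rangle-\theta$ lies within distance $\delta$ of $2\pi\Z$ is at most $CM'\delta/\min(|v|,1)$. This is less than $\frac12$ for $\delta = c\min(|v|,1)/M'$. Hence $1-|f_h(t)|^m \geq c\,\delta^2$. \qed

\vskip2mm
For the uniform distribution on a ball of fixed dimension, convergence in $D_\infty$ was proved in \cite{BG2}. We can now give a rate, and include distributions which are neither log-concave nor products.

\St{Corollary 9.2.}{Let the law of $X$ be any mixture of the uniform distributions on rotated copies of the cube $[-\sqrt3,\sqrt3]^d$ and on the centered ball of radius $\sqrt{d+2}$. With an absolute constant $C$, for all $n \geq Cd$ and all Borel sets $B$,
$$
\P\{Z_n \in B\} \leq e^{Cd/n}\,\gamma(B).
$$}

{\bf Proof.} Each component is isotropic and has density at most $e^{Cd}\varphi$. So does the mixture. Let us check that each component satisfies $A \geq 0$, $\Delta A \leq C\sqrt{dA}$, and (1.3) on the set $\{A \leq 2\}$.

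For the cube, $A(h) = \sum_jA_0(h_j)$. Here $A_0$ is positive away from zero, tends to infinity, and behaves like $t^4/20$ at zero. As $A_0'' \leq 1$, it follows that $A_0'' \leq C\sqrt{A_0}$, and Cauchy's inequality gives the bound on $\Delta A$. Condition (1.3) follows by applying Proposition 9.1 to each coordinate.

For the ball, the marginal density of dimension $k \leq 2$ is a bounded multiple of $(1-\frac{|x|^2}{d+2})^{(d-k)/2}$ on its support, so Proposition 9.1 applies. The distribution is a projection of the uniform one on the sphere of radius $\sqrt{d+2}$ in $\R^{d+2}$, whose Laplace transform solves $\Delta L = (d+2)L$. Hence $A(h) = a(|h|)$, where
$$
a'' + \frac{d+1}{r}\,a' = (r-a')^2, \qquad a'(r) = r^{-d-1}\int_0^r s^{d+1}(s-a'(s))^2\,ds.
$$
Thus $a' \geq 0$, while $a' \leq r$ by the convexity of $K$. It follows that $\Delta A \leq \min(r^2,d)$ and $a' \leq r^3/(d+4)$. For $r^2 \leq d/2$ we then have $r-a' \geq r/2$, and so $a \geq cr^4/d$. Since $a$ is increasing, $\Delta A \leq C\sqrt{dA}$ everywhere.

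Now pass to the mixture, for which $\Psi$ is the average of the functions $\Psi_i = e^{-A_i} \leq 1$ of the components. They satisfy
$$
-\Delta\Psi_i \leq \Psi_i\,\Delta A_i \leq C\sqrt{d(1-\Psi_i)}.
$$
By Jensen's inequality, $-\Delta\Psi \leq C\sqrt{d(1-\Psi)} \leq C\sqrt{dA}$. Since $\Delta A = -\Delta\Psi/\Psi+|A'|^2$ and $|A'|^2 \leq 2A$, we get (1.7) on $\{A \leq 1\}$. Elsewhere it follows from $\Delta A \leq d$.

Finally, $f_h$ is the mixture of the corresponding characteristic functions of the components, reweighted by $\Psi_i(h)/\Psi(h)$. If $A(h) \leq 1$, the components with $A_i(h)>2$ have total weight at most $1/e$. So (1.3) holds, and Corollary 1.4 $b)$ applies. \qed

\vskip4mm
{\bf Example 9.3.} The rate $d/n$ is attained for the cube. Since $D_\infty$ is additive over independent coordinates, it suffices to take $d=1$. In terms of the Hermite polynomials, let $P = H_6-H_4+C$, with $C$ so large that $P \geq 0$. The fourth and sixth cumulants of $X$ are $-6/5$ and $48/7$. Hence
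$$
C+\frac{6}{5n} \leq \E\,P(Z_n) \leq e^{D_\infty}\,\E\,P(Z) = Ce^{D_\infty},
$$
so that $D_\infty \geq c/n$.

\vskip4mm
{\bf Example 9.4.} Let $X$ be uniform on $\{-1,1\}^d$. The coordinates of $Z_n$ lie on a lattice with step $2/\sqrt n$, so $W_2^2(Z_n,Z) \geq cd/n$. For $d=1$, the characteristic functions of $Z_n+\ep Z$ and $\sqrt{1+\ep^2}\,Z$ differ at the point 1 by
$$
e^{-\ep^2/2}\big(e^{-1/2}-\cos^n(1/\sqrt n)\big) \geq c(\ep)/n.
$$
By Pinsker's inequality and additivity, the relative entropy in (1.2) is at least $c(\ep)\,d/n^2$. Applied to $(X+Z)/\sqrt2$, this also shows that (1.5) is optimal.

Without strict sub-Gaussianity, (1.5) fails. Indeed, take independent coordinates distributed as $\delta\xi+\sqrt{1-\delta^2}\,Z$, where $\xi$ is bounded and standardized with $\E\,\xi^3 \neq 0$, and $\delta = \delta(\alpha)$ is small. Then Theorem 1.2 applies with $D_0 = O(d)$ and $\kappa_3^2 = cd$. By (7.2), convergence requires $d=o(n)$.

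\vskip4mm
{\bf Example 9.5.} Let $X_0=0$ with probability $\frac{2}{d+2}$, and otherwise let $X_0$ be uniform on the sphere of radius $\sqrt{d+2}$. This vector is isotropic and spherically invariant, and for $k \geq 1$,
$$
\E\,|X_0|^{2k} = d(d+2)^{k-1} \leq \E\,|Z|^{2k}.
$$
Hence it is strictly sub-Gaussian. The vector $X = (X_0+Z)/\sqrt2$ satisfies the distributional hypotheses of Theorems 1.2-1.3 with $\eta=\frac14$, $m=1$ and $D_0 = O(d)$. By Theorem 1.1,
$$
D(p_n||\varphi) \leq 16\,d/n^2.
$$
However, the event that all $n$ copies of $X_0$ vanish gives
$$
q_n(x) \geq \Big(\frac{2}{d+2}\Big)^n\,2^{d/2}e^{-|x|^2/2}.
$$
Therefore
$$
(\alpha-1)\,D_\alpha(p_n||\varphi) \geq \frac d2\,\log\frac{2^\alpha}{\alpha+1} - \alpha n\log\frac{d+2}{2}.
$$
If $n\log n \ll d \ll n^2$, the relative entropy tends to zero, whereas every R\'enyi divergence of order $\alpha>1$ tends to infinity.

\end{document}
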